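\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\dasc}{dasc}
\DeclareMathOperator{\dA}{dA}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\deal}{deal}
\DeclareMathOperator{\pe}{pe}
\DeclareMathOperator{\po}{po}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}

\begin{document}

\title{Difference ascent sequences and piles of cards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix an integer $d\ge0$. A $d$-ascent of a sequence $a_1a_2\ldots a_n$ is an index $k$ with $a_{k+1}>a_k-d$, and in a $d$-ascent sequence each entry is bounded in terms of the number of earlier $d$-ascents. Dukes and Sagan proved that these sequences inject into the permutations avoiding a certain bivincular pattern of length $d+3$, and Zang and Zhou later found a second proof. We give a direct proof which needs no lemmas. The sequence is read as instructions for dealing cards into decreasing piles, and avoidance follows from the pigeonhole principle. The same piles recover the original injection, determine when the two sets have equal size, and shorten the proof of the companion theorem for factorial posets.
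\end{abstract}

\section{Introduction}

Write $[n]=\{1,2,\ldots,n\}$ and fix an integer $d\ge0$. Given a sequence $\al=a_1a_2\ldots a_n$ of nonnegative integers, denote its prefixes by $\al_k=a_1\ldots a_k$. An index $k\in[n-1]$ is a {\em $d$-ascent} of $\al$ if $a_{k+1}>a_k-d$, and $\dasc\al$ is the number of such indices. We say that $\al$ is a {\em $d$-ascent sequence} when
\begin{enumerate}
\item[(d1)] $a_1=0$, and
\item[(d2)] $a_k\le 1+\dasc\al_{k-1}$ for $2\le k\le n$.
\end{enumerate}
Those of length $n$ form the set $\dA_n$. For instance, if $d=2$ then
\begin{equation}
\label{ex}
\al=0,1,2,0,3,2,0
\end{equation}
has $d$-ascents $1,2,4,5$ and belongs to $\dA_7$.

The case $d=0$ gives the ascent sequences of Bousquet-M\'elou, Claesson, Dukes and Kitaev~\cite{BCDK}, and $d=1$ gives the weak ascent sequences of B\'enyi, Claesson and Dukes~\cite{BCD}. Both families are in bijection with permutations avoiding a bivincular pattern. Dukes and Sagan~\cite{DS} made the general definition and proved that
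\begin{equation}
\label{main}
\#\dA_n\le\#\Av_n(\si_{d+3}),
\end{equation}
where the right side counts the permutations of $[n]$ avoiding a pattern $\si_{d+3}$ defined below. They follow the active sites of a permutation through each insertion of a new maximum, and bound their number by an induction with three cases.

The simplest earlier proof of~\eqref{main} that we know is due to Zang and Zhou~\cite[Section 2]{ZZ}. They recursively define the active elements of an arbitrary permutation and use these to single out a new class of permutations. They then show that the class avoids $\si_{d+3}$, determine which insertions preserve it, and count active elements by induction. Cerbai, Claesson and Sagan~\cite{CCS} obtained the same class from modified $d$-ascent sequences.

Our aim is to prove~\eqref{main} without active sites, active elements, or an intermediate class. Both earlier proofs define a statistic on permutations and must then relate it to $\dasc$. We instead build a row of piles from $\al$, so that the number of piles is $1+\dasc\al$ by construction. The resulting map is not new: it is the inverse of Zang and Zhou's bijection, and the piles are the level sets of the modified sequence in~\cite{CCS}. What we contribute is the direct argument. Its one tool, familiar from patience sorting~\cite{AD}, is that an increasing subsequence meets a decreasing pile at most once.

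Section~\ref{per} contains the whole proof of~\eqref{main}, and the remaining sections are supplements. In Section~\ref{act} we show that the argument also covers the particular injection used by Dukes and Sagan, and we find the cases of equality. Section~\ref{pos} treats their theorem on posets. The last section has a comparison with earlier proofs and a question.

\section{Permutations}
\label{per}

We write permutations in one-line notation. A {\em copy} of the bivincular pattern
$$
\si_{d+3}=(d+2)|(d+3)\,1\,2\ldots\overline{(d+1)}
$$
in a permutation $\pi$ is a subsequence $k,j,c_0,c_1,\ldots,c_d$ in which $j$ immediately follows $k$ in $\pi$, $j>k$, and
$$
c_0<c_1<\cdots<c_d=k-1.
$$
Let $\Av_n(\si_{d+3})$ be the set of permutations of $[n]$ with no copy. Call an entry $k$ {\em blocked} if to its right there is an increasing subsequence of length $d+1$ ending with $k-1$. So $\pi$ avoids $\si_{d+3}$ exactly when no blocked entry is immediately followed by a larger entry.

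Here is the theorem to be proved.

\begin{thm}[{\cite[Theorem 4.2]{DS}}]
\label{MainThm}
If $d,n\ge0$, then $\#\dA_n\le\#\Av_n(\si_{d+3})$.
\end{thm}

Given $\al\in\dA_n$, deal cards $1,2,\ldots,n$, in this order, into a row of piles which is initially empty. At each moment the piles are numbered $0,1,2,\ldots$ from the left. Card $k$ either joins a pile or starts a new one.
\begin{enumerate}
\item[(J)] If $k\ge2$ and $a_k\le a_{k-1}-d$, put card $k$ on top of pile $a_k$.
\item[(N)] Otherwise, let card $k$ start a new pile, inserted so that exactly $a_k$ piles are to its left.
\end{enumerate}
Either way, card $k$ lands in pile $a_k$. After $k$ cards, read the piles from left to right, each from top to bottom, to get a permutation $\pi_k$ of $[k]$. Each pile is read in decreasing order, and under either rule
\begin{equation}
\label{ins}
\text{$\pi_k$ is $\pi_{k-1}$ with $k$ inserted just after the first $a_k$ piles.}
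\end{equation}
In particular, $\pi_k$ is the subword of $\pi_n$ on the letters $[k]$. Set $\deal(\al)=\pi_n$. Figure~\ref{DealFig} shows the process for the sequence~\eqref{ex}.

\begin{figure}[ht]
$$
\begin{array}{c|c|c|l}
k&a_k&\text{rule}&\pi_k\\ \hline
1&0&\text{N}&1\\
2&1&\text{N}&1\cdot2\\
3&2&\text{N}&1\cdot2\cdot3\\
4&0&\text{J}&41\cdot2\cdot3\\
5&3&\text{N}&41\cdot2\cdot3\cdot5\\
6&2&\text{N}&41\cdot2\cdot6\cdot3\cdot5\\
7&0&\text{J}&741\cdot2\cdot6\cdot3\cdot5
\end{array}
$$
\caption{Dealing $0,1,2,0,3,2,0$ when $d=2$, with dots between the piles}
\label{DealFig}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
{\em Every move is possible.} In (J), pile $a_k$ exists because card $k-1$ has just landed in pile $a_{k-1}\ge a_k$. In (N) with $k\ge2$, there is one pile started by card $1$ and one for each $d$-ascent of $\al_{k-1}$, which makes at least $a_k$ piles by (d2).

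{\em The map is injective.} If two sequences first differ at index $k$, then they give the same row after $k-1$ cards. Piles are nonempty, so~\eqref{ins} puts $k$ in different places, and the two images have different subwords on $[k]$.

{\em The image avoids $\si_{d+3}$.} Suppose $k$ is blocked by $c_0<\cdots<c_d=k-1$, and look at the row just before card $k$ is dealt. The $d+1$ cards $c_i$ lie in distinct piles, since piles decrease. These piles have numbers at least $a_k$ by~\eqref{ins}, and the rightmost one, which holds $k-1$, has number $a_{k-1}$. Hence
\begin{equation}
\label{drop}
a_k\le a_{k-1}-d.
\end{equation}
So $k$ is put on top of a smaller card, and that card immediately follows $k$ in $\deal(\al)$.
\end{proof}

\section{Active sites and equality}
\label{act}

Dukes and Sagan derive Theorem~\ref{MainThm} from a statement about a different map, which we now recover. A {\em site} of $\pi\in\Av_k(\si_{d+3})$ is one of the $k+1$ places where $k+1$ can be inserted. It is {\em active} if the result still avoids $\si_{d+3}$. Number the active sites $0,1,2,\ldots$ from the left. The permutation $\pe(\al)$ is built from the empty one by inserting $k$ in active site $a_k$ for $k=1,\ldots,n$.

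\begin{thm}[{\cite[Theorem 4.5]{DS}}]
\label{PeThm}
If $d,n\ge0$, then $\pe:\dA_n\to\Av_n(\si_{d+3})$ is well defined and injective.
\end{thm}

\begin{proof}
Deal again, changing only the test which chooses the rule. Form $\pi_k$ by~\eqref{ins}. If $k$ is blocked in $\pi_k$, put it on top of pile $a_k$, which exists because there are cards to the right of $k$. Otherwise let it start a new pile. Piles still decrease and card $k$ still lands in pile $a_k$, so every blocked $k$ satisfies~\eqref{drop} as before. Thus each $d$-ascent still produces a new pile, and by (d2) there are always enough piles for the next card. The proof of injectivity is unchanged.

Whether an entry is blocked does not depend on the larger entries. So the unblocked entries of $\pi_k$ are precisely the bottom cards, and $\pi_k$ avoids $\si_{d+3}$. Inserting $k+1$ creates a copy exactly when it is placed directly after a blocked entry. Therefore active site $a$ is the site just after the first $a$ piles, and this deal computes $\pe(\al)$.
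\end{proof}

We return to the rules (J) and (N) to decide when~\eqref{main} is an equality. The answer is known from~\cite{BCDK,BCD,CCS,ZZ}, and the permutation in the last paragraph of the proof is taken from~\cite{ZZ}.

\begin{thm}
\label{EqThm}
The map $\deal:\dA_n\to\Av_n(\si_{d+3})$ is a bijection if and only if $d\le1$ or $n\le d+2$.
\end{thm}

\begin{proof}
Suppose $d\le1$ or $n\le d+2$. We claim that every card $x<n$ dealt by (J) is blocked. If $d=0$, then $x$ is read before $x-1$, which suffices. If $d=1$, then $x$ covers a card $c$ in a pile strictly to the left of $x-1$, so $c<x-1$ blocks $x$. If $n\le d+2$, then there is no such card because $a_{x-1}\le x-2<d$.

Now take $\pi\in\Av_n(\si_{d+3})$ and $2\le k\le n$. Assume inductively that the subword of $\pi$ on $[k-1]$ is $\deal(\al_{k-1})$ for some $\al_{k-1}\in\dA_{k-1}$. In the subword on $[k]$, either $k$ comes first or it immediately follows some $x$. In the latter case the entry after $x$ in $\pi$ is at least $k$, so $x$ is unblocked, and by the claim $x$ is a bottom card. In both cases $k$ sits just after the first $a$ piles for some $a\le1+\dasc\al_{k-1}$. Setting $a_k=a$ completes the induction, so the map is onto.

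Finally, let $d\ge2$ and $n\ge d+3$, and consider
$$
\pi=d+2,\ d+3,\ \ldots,\ n,\ d,\ d-1,\ \ldots,\ 1,\ d+1.
$$
A blocked entry $k$ is at least $d+2$ and precedes $k-1$, so only $d+2$ could be blocked. But increasing subsequences ending with $d+1$ have length at most $2$, so $\pi$ avoids $\si_{d+3}$. A preimage of $\pi$ would have $a_1=\cdots=a_d=0$, giving $d$ piles, and then $a_{d+1}=d$ and $a_{d+2}=0$. Card $d+2$ would be dealt by (J), although it is followed by a larger entry. So $\pi$ has no preimage.
\end{proof}

\section{Posets}
\label{pos}

Following Claesson and Linusson~\cite{CL}, a poset $P$ on $[n]$ is {\em factorial} if $i<j$ and $j<_Pk$ together imply $i<_Pk$. A {\em special $P_{d+3}$} in such a poset consists of a chain $i_1<_P\cdots<_Pi_{d+2}$ and the element $i_{d+1}+1<i_{d+2}$, which must be incomparable to every member of the chain. Let $\Av_n(P_{d+3})$ be the set of factorial posets on $[n]$ having none.

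For $\al\in\dA_n$ put $s_k=\dasc\al_k$, and define $P=\po(\al)$ by
$$
i<_Pj\iff s_i<a_j.
$$
This map is from~\cite{DS}. The proof below condenses the one given there, with the piles replacing an inductive lemma.

\begin{thm}[{\cite[Theorems 5.1 and 5.4]{DS}}]
If $d\ge1$ and $n\ge0$, then $\po$ is an injection from $\dA_n$ to $\Av_n(P_{d+3})$. Hence $\#\dA_n\le\#\Av_n(P_{d+3})$.
\end{thm}

\begin{proof}
In the deal of Section~\ref{per}, card $k$ lands in pile $a_k$ and the last pile then has number $s_k$. So $a_k\le s_k$, and $i<_Pj$ says that the nonempty interval $[a_i,s_i]$ lies wholly to the left of $[a_j,s_j]$. This is a strict partial order, and it is factorial because $s_1\le\cdots\le s_n$.

Suppose there is a special $P_{d+3}$ and write $k=i_{d+1}$. Then $s_k<a_{i_{d+2}}\le s_{k+1}$, so $k$ is a $d$-ascent. On the other hand,
$$
a_{k+1}\le s_{i_1}<a_{i_2}<\cdots<a_{i_{d+1}}=a_k
$$
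contains $d$ strict inequalities. Thus $a_{k+1}\le a_k-d$, a contradiction.

For injectivity, let $\al$ and $\be=b_1\ldots b_n$ first differ at index $k\ge2$, say with $a_k<b_k\le1+s_{k-1}$. The numbers $s_1,\ldots,s_{k-1}$ are common to both sequences and take every value from $0$ to $s_{k-1}$. Choose $i<k$ with $s_i=a_k$. Then $i$ is below $k$ in $\po(\be)$ but not in $\po(\al)$.
\end{proof}

\section{Comments and an open question}

\subsection{More on earlier proofs}

Listing the final pile number of each card gives, up to a shift by one, the modified sequence of~\cite{BCDK} when $d=0$ and of~\cite{CCS} in general. Reading the piles is the Burge transpose used in~\cite{CCS}. The bottom cards are the active elements of~\cite{ZZ}. Our pigeonhole step corresponds to the search for ascents between consecutive $c_i$ in~\cite{DS} and~\cite{ZZ}.

The saving comes from never having to recognize the piles from the permutation alone. Zang and Zhou do this in order to describe the image for every $d$, which Theorem~\ref{MainThm} does not require. Their recursive definition, auxiliary class, insertion lemma and inductive count of active elements all drop out, and the entries $a_{k-1}$ and $a_k$ are compared with the permutation only once, in~\eqref{drop}. That one comparison also yields Theorem~\ref{PeThm}, whereas the proof in~\cite{ZZ} concerns a map different from $\pe$.

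\subsection{More on permutations and posets}

The two upper bounds for $\#\dA_n$ agree when $d=1$ by~\cite{BCD}. For $d=2$ and $n\le8$, the tables in~\cite{DS} show that the permutation bound is never larger than the poset bound.

\begin{question}
Is $\#\Av_n(\si_{d+3})\le\#\Av_n(P_{d+3})$ for all $d\ge2$ and $n\ge0$?
\end{question}

\end{document}
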